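\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\cV}{{\cal V}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\title{Bulk viscosity of holographic plasma: a sharp bound for arbitrary scalar potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a sharp lower bound on the bulk viscosity of plasmas dual to stable black branes of Einstein gravity with any number of scalars and any potential. It corrects Buchel's conjectured bound, which has known counterexamples, by a term involving the butterfly velocity. No pointwise bound in terms of the speed of sound alone exists in this class. Nevertheless, Buchel's inequality always holds on average along a stable branch reaching the ultraviolet. We extend the pointwise bound to finite density and give an estimate for the quark gluon plasma.
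\end{abstract}

\maketitle

Isotropic plasmas with a two-derivative gravitational dual share the ratio $\eta/s=1/4\pi$ of shear viscosity to entropy density \cite{shear}. Their bulk viscosity $\zeta$ depends on how scale invariance is broken. Buchel \cite{buchel} conjectured that in $p$ space dimensions it obeys
\begin{equation}
\frac{\zeta}{\eta}\ge\beta\,,\qquad \beta\equiv2\left(\frac1p-c_s^2\right),
\label{buchel}
\end{equation}
with $c_s$ the speed of sound. Non-conformal branes saturate (\ref{buchel}) \cite{dp}. It was confirmed numerically for the $\cN=2^*$ plasma \cite{buchel,bp} and for improved holographic QCD \cite{ihqcd}, and Yarom derived it at high temperature for relevant deformations of a conformal theory \cite{yarom}.

In general, however, (\ref{buchel}) is false. It fails in a model fitted to the QCD equation of state \cite{gpr}, in $\cN=4$ plasma compactified on a curved surface \cite{viol}, and near the infrared end of flows between fixed points \cite{attems}. Eling and Oz found an exact formula for $\zeta$ \cite{eo}, but it involves the bulk scalars at the horizon, which are not observables of the plasma. We know of no inequality among observables that has been shown to replace (\ref{buchel}) for all scalar potentials.

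In this Letter we prove such an inequality. Let $v_B$ be the butterfly velocity \cite{vb}. For every neutral black brane of Einstein--scalar gravity that satisfies conditions (i)--(iii) below,
\begin{equation}
\beta\,\frac{\zeta}{\eta}\ \ge\ \left(\beta+2\gamma\right)^2\,,\qquad
\gamma\equiv\frac{d\ln v_B}{d\ln s}\,.
\label{main}
\end{equation}
The number of scalars, their kinetic terms and their potential are arbitrary. The bound (\ref{main}) implies (\ref{buchel}) where $\gamma\ge0$ and strengthens it where $\gamma>0$. It remains valid where (\ref{buchel}) fails.

After integration, $v_B$ can be eliminated. For an interval $s_1<s_2$ of such states, with $\beta(s_2)<a\equiv(p+1)/p$, put
\begin{equation}
B=\frac2p\ln\frac{C(s_2)}{C(s_1)}\,,\qquad b=-\ln\left(1-\frac{\beta(s_2)}{a}\right),
\label{Bb}
\end{equation}
where $C\equiv s/T^p$. We prove that $B\ge0$ and that, for $B>0$,
\begin{equation}
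\int_{s_1}^{s_2}\frac{\zeta}{\eta}\,d\ln s\ \ge\ \frac{[\max(B-b,0)]^2}{B}\ \ge\ B-2b\,.
\label{window}
\end{equation}
The right side depends on the equation of state only. If the branch approaches the ultraviolet conformal theory as $s\to\infty$, then $b\to0$ and
\begin{equation}
\int_{s_1}^{\infty}\frac{\zeta}{\eta}\,d\ln s\ \ge\ \int_{s_1}^{\infty}\beta\,d\ln s
=\frac2p\ln\frac{C_{UV}}{C(s_1)}\,.
\label{average}
\end{equation}
Any violation of (\ref{buchel}) is therefore compensated by an excess at higher entropy density.

The argument runs as follows. First, we turn stability of the black brane into positivity of a quadratic form. Second, we evaluate this form on the variation of the background with $s$, which gives (\ref{main}). Third, we integrate to obtain (\ref{window}) and (\ref{average}). Fourth, we construct models showing that (\ref{main}) is optimal and that $c_s$ alone does not constrain $\zeta/\eta$. We end with examples, with the extension to finite density, and with an estimate for the quark gluon plasma (QGP).

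{\it Black branes and their stability.}
We set $16\pi G=1$ and take, in $p+2\ge4$ dimensions, the Lagrangian
\begin{equation}
R-\frac12G_{ab}(\phi)\,\partial\phi^a\partial\phi^b-V(\phi)-\frac14Z(\phi)F^2\,,
\label{action}
\end{equation}
with $G_{ab}$ positive definite and $Z>0$. Dot products, norms and $\nabla$ refer to $G_{ab}$. The gauge field matters only at nonzero charge density $\rho$. We assume the following.

(i) The black branes are static, planar, isotropic and non-extremal. They are asymptotically AdS with a fixed flat boundary metric, and form a smooth family labelled by $s$ and $\rho$.

(ii) The scalars are in the standard quantization, with dimensions $\Delta\ge(p+1)/2$. Only relevant operators are sourced, and the sources are fixed along the family.

(iii) No spatially homogeneous and isotropic perturbation grows exponentially. We call such a brane stable.

Condition (iii) is needed for the state to relax to equilibrium at all. It allows either sign of $c_s^2$, so spinodal branches are included.

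By the null energy condition the transverse area increases outwards, and we use its logarithm as the radial coordinate:
\begin{equation}
ds^2=-fn^2dt^2+\frac{dx^2}{f}+e^{2x/p}d\vec y^{\,2}\,.
\end{equation}
The horizon is at $x=x_H$, so that $s=4\pi e^{x_H}$. At the boundary $f\to p^2/L^2$ and $ne^{-x/p}\to L/p$, with $L$ the AdS radius. A prime denotes $\partial_x$, and $D$ is the corresponding covariant derivative in field space. Define
\begin{equation}
Y=\phi'\,,\qquad \cV(\phi,x)=V+\frac{\rho^2e^{-2x}}{2Z}\,.
\end{equation}
Up to terms quadratic in time derivatives, the equations for fields depending on $(t,x)$ are
\begin{align}
f'+\left(a+\tfrac12|Y|^2\right)f&=-\cV\,,\label{e1}\\
n'/n&=\tfrac1p+\tfrac12|Y|^2\,,\label{e2}\\
\partial_tf&=-f\,Y\cdot\partial_t\phi\,,\label{e3}\\
fDY-\cV\,Y-\nabla\cV&=\frac{\partial_t^2\phi}{fn^2}\,.\label{e4}
\end{align}
At the horizon of a static solution they give
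\begin{equation}
4\pi T=-n_H\cV_H\,,\qquad Y_H=-\nabla\ln(-\cV)\big|_H\,.
\label{hor}
\end{equation}
The function $w=nfe^{x-x_H}/(4\pi T)$ obeys $w'/w=-\cV/f$, with $w(x_H)=0$ and $w'(x_H)=1$.

Now vary a static solution by $\delta\phi=\chi$, at fixed $x$ and $\rho$. Linearize (\ref{e1}) and use the background equations (\ref{e1}) and (\ref{e4}). One finds that $\delta f+fY\cdot\chi$ is annihilated by $\partial_x+a+\frac12|Y|^2$. By (\ref{e2}) so is $f/w$. Hence
\begin{equation}
\delta f=-f\,Y\cdot\chi+c\,f/w\,,
\label{df}
\end{equation}
with $c$ independent of $x$. Inserting this into the linearization of (\ref{e4}) and multiplying by $w/f$ gives
\begin{equation}
\cL\chi+\frac{w}{f^2n^2}\,\partial_t^2\chi=c\,DY\,,
\label{lin}
\end{equation}
where $\cL=-D\,wD+\cM$ and
\begin{align}
\cM\chi={}&\frac wf\Big[\nabla_\chi\nabla\cV+(\chi\cdot\nabla\cV)\,Y+(\chi\cdot Y)\,\nabla\cV\nonumber\\
&\quad+\cV\,(\chi\cdot Y)\,Y\Big]-w\,{\rm Riem}(\chi,Y)Y\,.
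\end{align}
Here Riem is the curvature of $G_{ab}$. We shall need only the fact that $\cM$ is symmetric.

For a mode $e^{-i\omega t}$ with $\omega\ne0$, Eq.~(\ref{e3}) forces $c=0$. Then (\ref{lin}) is a self-adjoint eigenvalue problem for $\omega^2$. In the tortoise coordinate it is a matrix Schr\"odinger problem whose potential decays exponentially at the horizon. Its negative spectrum therefore consists of bound states, which are growing modes. So (iii) implies
\begin{equation}
E[\chi]\equiv\int_{x_H}^\infty\chi\cdot\cL\chi\,dx\ \ge\ 0
\label{pos}
\end{equation}
for $\chi$ that are normalizable at the boundary and vanish near the horizon. The inequality extends to $\chi$ that are merely smooth at the horizon. To see this, multiply $\chi$ by a function rising linearly in $\ln(x-x_H)$ from $0$ at $x-x_H=\epsilon^2$ to $1$ at $x-x_H=\epsilon$. Since $w\simeq x-x_H$, this changes $E$ by ${\cal O}(1/|\ln\epsilon|)$.

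For a static variation that moves the horizon by $\delta x_H$, we have $\delta f=-f'\delta x_H$ at $x_H$, and (\ref{df}) gives $c=-\delta x_H$. In particular $\psi\equiv\partial\phi/\partial x_H$, taken along the family at fixed $x$ and $\rho$, satisfies
\begin{equation}
\cL\psi=-DY\,.
\label{Lpsi}
\end{equation}
By (ii), $\psi$ is normalizable and $Y$ decays exponentially. At $\rho=0$ the equations are also invariant under shifts of $x$. A shift is a static variation with $\chi=Y$ and $\delta x_H=-1$, so
\begin{equation}
\cL Y=DY\qquad(\rho=0)\,.
\label{LY}
\end{equation}
The use of background variations to solve the zero-frequency problem goes back to \cite{bgk,demircik}. The link between stability and a second variation of the energy is familiar from \cite{hw}.

{\it Bulk viscosity at a given temperature.}
We use two published results. The first is the Eling--Oz formula \cite{eo},
\begin{equation}
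\frac\zeta\eta=|u|^2\,,\qquad u\equiv\left(\frac{\partial\phi_H}{\partial\ln s}\right)_{\rho/s}.
\label{eo}
\end{equation}
It was tested in \cite{bgk} and rederived from the Kubo formula in \cite{demircik}. Ref.~\cite{eo} takes $G_{ab}=\delta_{ab}$. The scalars enter its focusing equation only through $|\ell^\mu\partial_\mu\phi|^2$, with $\ell$ the horizon generator, so the derivation holds for any $G_{ab}$.

The second is the shock wave formula for $v_B$ \cite{vb}. It reads $v_B^2=4\pi T/(p\,\partial_rg_{yy})$ at the horizon, where $dr=n\,dx$. With (\ref{hor}) this becomes
\begin{equation}
v_B^2=2\pi T\,n_He^{-2x_H/p}=\frac{8\pi^2T^2e^{-2x_H/p}}{-\cV_H}\,.
\label{vB}
\end{equation}

At fixed $\rho/s$, the quantity $\cV_H$ depends on $s$ only through $\phi_H$. Differentiating the logarithm of (\ref{vB}) and using (\ref{hor}) therefore gives
\begin{equation}
Y_H\cdot u=\frac2p-2\left(\frac{\partial\ln(T/v_B)}{\partial\ln s}\right)_{\rho/s}.
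\label{proj}
\end{equation}
So one component of $u$ is measurable. It remains to bound $|Y_H|$ from above.

Equations (\ref{e2}) and (\ref{hor}) give
\begin{equation}
\ln T=\ln(-\cV_H)+\frac{x_H}p-\frac12\int_{x_H}^\infty|Y|^2dx+{\rm const}\,.
\end{equation}
Differentiate at fixed $\rho$, under which $\phi_H$ changes at the rate $Y_H+\psi_H$. With $c_\rho=T(\partial s/\partial T)_\rho$ and $Q\equiv(\partial_x\cV/\cV)_H$, the derivative in $Q$ being taken at fixed $\phi$, we get
\begin{align}
\frac s{c_\rho}={}&Q-Y_H\cdot(Y_H+\psi_H)+\frac1p+\frac12|Y_H|^2\nonumber\\
&-\int_{x_H}^\infty Y\cdot D\psi\,dx\,.
\end{align}
After an integration by parts and use of (\ref{Lpsi}), the last term equals $Y_H\cdot\psi_H-E[\psi]$. Thus
\begin{equation}
\frac1p-\frac s{c_\rho}+Q=\frac12|Y_H|^2+E[\psi]\,.
\label{key}
\end{equation}

At $\rho=0$ we have $Q=0$ and $s/c_\rho=c_s^2$, so (\ref{proj}) and (\ref{key}) become
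\begin{equation}
Y_H\cdot u=\beta+2\gamma\,,\qquad \beta=|Y_H|^2+2E[\psi]\,.
\label{two}
\end{equation}
In particular $\beta\ge0$, as was found at high temperature in \cite{sound}. By (\ref{pos}) and the Cauchy--Schwarz inequality,
\begin{equation}
\beta\,|u|^2\ \ge\ |Y_H|^2|u|^2\ \ge\ (\beta+2\gamma)^2\,,
\end{equation}
which proves (\ref{main}).

Since $u=Y_H+\psi_H$ at $\rho=0$, Eq.~(\ref{two}) also gives the exact relation
\begin{equation}
\frac\zeta\eta=\beta+4\,\frac{d\ln v_B}{d\ln s}+|\psi_H|^2+2E[\psi]\,.
\label{exact}
\end{equation}
The last two terms are non-negative. Buchel's inequality can thus fail only through a total derivative, and only where $v_B$ rises as $s$ is lowered.

{\it Bulk viscosity over a range of temperatures.}
Let $\rho=0$. To integrate (\ref{main}) we need two auxiliary estimates for $v_B$.

The function $h=fn^2e^{-2x/p}$ runs from $0$ at the horizon to $1$ at the boundary. From (\ref{e1}) and (\ref{e2}),
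\begin{equation}
h'+\left(a-\tfrac12|Y|^2\right)h=-Vn^2e^{-2x/p}\,.
\label{h1}
\end{equation}
Differentiate this, using $V'=fY\cdot DY-V|Y|^2$ from (\ref{e4}). The result is $h''=-(a-\frac12|Y|^2)h'$. Hence $h$ is monotonic, $w=h/h'$, and
\begin{equation}
h'=\int_h^1\left(a-\tfrac12|Y|^2\right)dh\,.
\label{h2}
\end{equation}
By (\ref{vB}), $h'(x_H)=2v_B^2$, so
\begin{equation}
2v_B^2=a-\frac12\int_0^1|Y|^2dh\ \le\ a\,.
\label{upper}
\end{equation}
This upper bound is due to Mezei \cite{mezei}.

For the opposite direction, take a smooth function $j(h)$ with $j(1)=1$, and let $k=j-1$. Then $kY$ is normalizable. Using (\ref{Lpsi}) and (\ref{LY}) and integrating by parts,
\begin{align}
E[\psi-kY]=E[\psi]+\int_{x_H}^\infty\Big[&(2k+k^2)\,Y\cdot DY\nonumber\\
&+wk'^2|Y|^2\Big]dx\,.
\end{align}
The left side is non-negative. A further integration by parts, together with (\ref{two}), gives
\begin{equation}
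\beta\ge j(0)^2|Y_H|^2+2\int_0^1\left[j\,\partial_hj-h(\partial_hj)^2\right]|Y|^2dh\,.
\end{equation}
For $j^2=(h+\epsilon)/(1+\epsilon)$ the square bracket is at least $1/[4(1+\epsilon)]$. Letting $\epsilon\to0$ and using (\ref{upper}), we find
\begin{equation}
2v_B^2\ \ge\ a-\beta\,.
\label{lower}
\end{equation}

Since $c_s^2=d\ln T/d\ln s$, the integral of $\beta\,d\ln s$ over $[s_1,s_2]$ is the quantity $B$ of (\ref{Bb}). Integrating the square root of (\ref{main}) gives
\begin{equation}
\int_{s_1}^{s_2}\sqrt{\beta\,\frac\zeta\eta}\;d\ln s\ \ge\ B+\ln\frac{v_B^2(s_2)}{v_B^2(s_1)}\ \ge\ B-b\,.
\label{sqrt}
\end{equation}
The last step uses (\ref{lower}) at $s_2$ and (\ref{upper}) at $s_1$. By the Cauchy--Schwarz inequality, the square of the left side is at most $B\int(\zeta/\eta)\,d\ln s$. This proves (\ref{window}), and the limit $s_2\to\infty$ proves (\ref{average}).

{\it Optimality of the bound.}
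Fix $0<\beta_0<2/p$ and $\lambda>0$. We construct a sequence of smooth single-scalar potentials, each with a stable neutral brane, such that
\begin{equation}
\beta=\beta_0\,,\qquad \frac\zeta\eta\to\lambda\beta_0\,,\qquad \beta+2\gamma\to\sqrt\lambda\,\beta_0\,.
\label{seq}
\end{equation}
Following the strategy of \cite{gn}, we choose the solution first and then read off the potential.

Use $\tau=\ln h\in(-\infty,0)$ as coordinate, with an overdot for $\partial_\tau=w\,\partial_x$. Choose a smooth function $r(\tau)>-1$ that vanishes near the horizon and has $1+r\propto(1-h)^{-2/3}$ near the boundary. Define
\begin{gather}
m=\beta_0\exp\left(-\int_\tau^0\frac{r^2\,d\tau}{2(1+r)}\right),\qquad Y=\sqrt{\frac m{1+r}}\,,\nonumber\\
g=\exp\left(\frac12\int_\tau^0r\,d\tau\right).
\end{gather}
All the integrals converge. Suppose that $Y^2<2a$. Then (\ref{h2}) defines $x$, the relation $\phi'=Y$ defines $\phi$, Eq.~(\ref{e2}) defines $n$ and hence $f$, and (\ref{h1}) defines $V<0$. Reversing the step from (\ref{h1}) to (\ref{h2}) shows that (\ref{e4}) holds. Since $Y>0$, $V$ is a function of $\phi$.

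Near the horizon $Y$ is constant and $V$ is an exponential. Near the boundary $m$, $g$, $Y$, $\phi$ and $V$ are smooth in $\xi=(1-h)^{1/3}$, and $d\phi/d\xi\ne0$. So $V$ extends smoothly past both ends of the range of $\phi$. Since $Y\sim\xi\sim e^{-ax/3}$, the solution is asymptotically AdS, with a source for an operator of dimension $\Delta=2(p+1)/3$.

The definitions give $\dot m=r^2Y^2/2$ and $\dot g=-rg/2$, as well as $rY^2=m-Y^2$. It follows that
\begin{equation}
\partial_\tau\left(Y^2\dot g\right)=-\tfrac12\,\partial_\tau\left[(m-Y^2)g\right]=gY\dot Y\,.
\label{g}
\end{equation}
In view of (\ref{LY}), this says that $\cL(gY)=0$. The solution $gY$ is positive and regular at the horizon. For normalizable $\chi$ we therefore have
\begin{equation}
E[\chi]=\int_{x_H}^\infty w\,(gY)^2\left[\left(\frac{\chi}{gY}\right)'\right]^2dx\ \ge\ 0\,,
\end{equation}
and the brane is stable.

Regular solutions are labelled by $(\phi_H,x_H)$. Varying $\phi_H$ alone produces a multiple of $gY$, which changes the source. By the implicit function theorem, our brane thus lies on a smooth family with fixed source. The unique regular normalizable solution of (\ref{Lpsi}) is $\psi=(g-1)Y={\cal O}(\xi^2)$. Equations (\ref{two}) and (\ref{g}) now give
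\begin{equation}
\beta=-2\int_{-\infty}^0gY\dot Y\,d\tau=\Big[(m-Y^2)g\Big]_{-\infty}^0=\beta_0\,.
\end{equation}
Moreover $u=g_HY_H$, so that
\begin{equation}
\frac\zeta\eta=\beta_0\,e^{I_1-I_2}\,,\qquad \beta+2\gamma=\beta_0\,e^{I_1/2-I_2}\,,
\end{equation}
where $I_1=\int r\,d\tau$ and $I_2=\frac12\int r^2d\tau/(1+r)$.

Finally, for large $N$ take
\begin{equation}
r=\frac{\ln\lambda}{N}\,r_1\!\left(\frac\tau N\right)+r_2\big(N(1-h)\big)\,.
\end{equation}
Here $r_1$ is smooth, has unit integral and is supported in $[-2,-1]$. The function $r_2(z)\ge0$ is smooth for $z>0$, vanishes for $z\ge1$, and equals $z^{-2/3}-1$ for $z\le\frac12$. Then $Y^2\le\beta_0[1+{\cal O}(1/N)]<2a$, as required. Also $I_1=\ln\lambda+{\cal O}(1/N)$ and $I_2={\cal O}(1/N)$, which proves (\ref{seq}).

Two conclusions follow. At any fixed $0<c_s^2<1/p$, the ratio $\zeta/\eta$ can be arbitrarily small or arbitrarily large. Hence no change of coefficient or of functional form can repair (\ref{buchel}) in this class. Also, the two sides of (\ref{main}) become equal along the sequence. Wherever $0<c_s^2<1/p$ and $\beta+2\gamma>0$, no larger continuous function of $c_s$ and $\gamma$ bounds $\zeta/\eta$ from below. These potentials are engineered, and we do not claim that they arise in string theory.

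{\it Bulk viscosity of $\cN=2^*$ plasma and of other flows.}
The non-conformal branes of \cite{dp} are not asymptotically AdS. They have constant $v_B$ and $\zeta/\eta=\beta$, so they satisfy (\ref{main}) as an equality.

For a single relevant operator at high temperature, with $d=p+1$, Yarom \cite{yarom} found
\begin{equation}
\frac{\zeta}{\eta}=R_\Delta\,\beta\,,\qquad R_\Delta=\frac{\pi(d-\Delta)}{d-2\Delta}\cot\frac{\pi\Delta}d\,.
\end{equation}
As $s_1\to\infty$, the ratio of the two sides of (\ref{average}) tends to $R_\Delta$, and $R_\Delta\to1$ as $\Delta\to d$. The coefficient in (\ref{average}) is therefore optimal too.

In the same regime $u=-(d-\Delta)\phi_H/p$, while (\ref{hor}) gives $Y_H=(\Delta/d)\,u$. So (\ref{main}) accounts for a fraction $(\Delta/d)^2R_\Delta$ of the true viscosity, and (\ref{buchel}) for a fraction $1/R_\Delta$. For the fermionic mass of the $\cN=2^*$ theory ($\Delta=3$) these fractions are $9\pi/32\approx0.88$ and $2/\pi\approx0.64$. For the bosonic mass ($\Delta=2$) they are $\pi^2/16\approx0.62$ and $4/\pi^2\approx0.41$.

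Suppose next that a stable branch joins two conformal theories. At a fixed point $C\propto L^p$, which is proportional to the central charge $c$. Then (\ref{average}) gives
\begin{equation}
\int_0^\infty\frac\zeta\eta\,d\ln s\ \ge\ \frac2p\ln\frac{c_{UV}}{c_{IR}}\,.
\end{equation}
This applies to flows of the type studied in \cite{attems}, where (\ref{buchel}) is violated at low temperature. For the $\cN=1$ flow of \cite{fgpw}, provided its thermal branch is stable, the right side is $\frac23\ln\frac{32}{27}\approx0.11$.

{\it Bulk viscosity at finite density.}
Equations (\ref{eo}), (\ref{proj}) and (\ref{key}) hold at any $\rho$. We need only express $Q=\rho^2e^{-2x_H}/(-Z_H\cV_H)$ through observables. The incoherent conductivity of these branes is \cite{cond}
\begin{equation}
\sigma_Q=Z_H\left(\frac s{4\pi}\right)^{(p-2)/p}\left(\frac{sT}{\epsilon+P}\right)^2,
\end{equation}
where $\epsilon$ is the energy density and $P$ the pressure. The thermal conductivity of the fluid is $\kappa=(\epsilon+P)^2\sigma_Q/(\rho^2T)$. With (\ref{vB}) this gives $Q=sv_B^2/(2\pi T\kappa)$. The Cauchy--Schwarz step is unchanged, and under (i)--(iii) it yields
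\begin{align}
&\frac\zeta\eta\left[\frac1p-\frac s{c_\rho}+\frac{s\,v_B^2}{2\pi T\kappa}\right]\nonumber\\
&\qquad\ge\ 2\left[\frac1p-\left(\frac{\partial\ln(T/v_B)}{\partial\ln s}\right)_{\rho/s}\right]^2.
\label{charged}
\end{align}
The first bracket is non-negative by (\ref{key}). As $\rho\to0$, the term containing $\kappa$ vanishes and (\ref{charged}) reduces to (\ref{main}).

{\it Estimate for the viscosity of QGP.}
The bound (\ref{window}) constrains every stable model of type (\ref{action}) fitted to a given equation of state. As an illustration, take $p=3$ and the window from the deconfinement temperature $T_c$ to $1.5\,T_c$. The value $c_s^2\ge0.27$ at $1.5\,T_c$, quoted in \cite{buchel}, gives $b\le0.10$. Suppose that $s/T^3$ doubles across the window. Then $B\approx0.46$, and $\ln s$ changes by about $1.91$. The average over $\ln s$ obeys
\begin{equation}
\left\langle\frac\zeta\eta\right\rangle>0.14\,,
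\end{equation}
whatever the potential and however many scalars are used. This is a statement about holographic models of the QGP, since QCD itself is not of the form (\ref{action}).

In summary, the speed of sound does not bound the bulk viscosity of a holographic plasma at a single temperature. It does so together with the butterfly velocity, through (\ref{main}), and it does so alone on average, through (\ref{window}) and (\ref{average}). The proofs rely on two-derivative gravity, isotropy and standard boundary conditions, and stability has to be checked model by model. Higher-derivative terms modify both (\ref{eo}) and (\ref{vB}), so the fate of these bounds at finite coupling is open. Since (\ref{average}) involves only $\zeta$, $\eta$ and the equation of state, it can also be tested in strongly coupled systems with no known gravitational dual.

\end{document}
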